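\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{Proof}[1][Proof]{\par\smallskip\noindent{\bf #1:}\ }{\hfill\rule{1.5mm}{1.5mm}\par\medskip}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\ls{\lesssim}
\def\wh{\widehat}

\begin{document}
\title{Optimal nonlinear approximation from the shifts of two functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shifts of a surface spline with freely chosen centers approximate as well as wavelets do, but only up to a fixed order. The known ways of removing this saturation use infinitely many dilates or shape parameters. This paper determines how many functions are really needed when only shifts are allowed. The answer is two. We construct two radial Schwartz functions whose shifts give the $N$-term error $O(N^{-s/d})$ in $L_p$ on every Besov class of smoothness $s$ that embeds compactly in $L_p$, for all $s>0$ and $1\le p\le\infty$ at once. We prove that no single integrable function does this, although one function suffices if an arbitrarily slowly growing factor is conceded. Finally, no finite family of functions improves on the order $N^{-s/d}$. This removes the logarithmic loss from the known lower bounds for translates of an arbitrary function. The results hold on the torus and for compactly supported approximands on $\R^d$.

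\medskip\noindent
{\bf AMS subject classification:} 41A25, 41A30, 41A40, 41A46, 42B35

\noindent
{\bf Key Words:} nonlinear approximation, radial basis functions, free centers, saturation, translation networks, Besov spaces
\end{abstract}

\section{Introduction}

Radial basis function methods and translation networks approximate a function $f$ of $d$ variables by sums $\sum_{n=1}^N a_n\phi(\cdot-\xi_n)$. Two things are asked of the function $\phi$. It should be {\it spatially adaptive}: by clustering the centers $\xi_n$ near the singularities of $f$, one should recover the rates of $N$-term wavelet approximation \cite{DJP}. It should also be {\it free of saturation}: a smoother $f$ should always be approximated faster.

For centers on a lattice, the approximation power of an arbitrary $\phi$ can be read from its Fourier transform \cite{BDR}. For free centers, the known adaptive schemes concern special functions. DeVore and Ron \cite{DR} treated surface splines and similar fundamental solutions of an operator of finite order $\kappa$. They obtained the $L_p$-error $O(N^{-s/d})$ for $f$ in a Triebel--Lizorkin space $F^s_{\tau,q}$ with $1/\tau=1/p+s/d$, provided $s\le\kappa$; see also \cite{BD}. A periodic Gaussian of fixed width has no such restriction on $s$, but its known rates are those of linear approximation \cite{MM}. The schemes with both properties enlarge the dictionary. Kyriazis and Petrushev \cite{KP} and Hangelbroek and Ron \cite{HR} use infinitely many dilates of the Gaussian, and Hamm and Ledford \cite{HL} use dilates and one-parameter families of other kernels. For the inverse problem for such dictionaries, see \cite{Ni}.

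This leaves a basic question. Is saturation a defect of the particular functions in \cite{DR}, or is it the price of adaptivity without dilation? To make the question precise, call a finite family of functions {\it universal} if its shifts give the $L_p$-error $O(N^{-s/d})$ on the unit ball of the Besov space $B^s_{\tau,\infty}$ whenever
\begin{equation}\label{adm}
s>0,\qquad 1\le p\le\infty,\qquad 0<\tau\le\infty,\qquad \frac1\tau<\frac1p+\frac sd .
\end{equation}
These are exactly the Besov balls that are compact in $L_p$. We show that universal families exist, and that the smallest ones have two members.

Theorem \ref{two} exhibits a universal pair of smooth, radial, positive definite functions. Each of the two Fourier transforms has rare, steep drops. The drops remove saturation, but they obstruct localization at nearby scales. They are placed so that, on any range of scales, one of the two functions has no large drop. As far as we know, no finite universal family was known before.

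Theorem \ref{one} concerns an arbitrary single function $\phi\in L_1(\T^d)$. If its shifts attain the optimal rate on one suitable class with small $\tau$, then $|\wh\phi(k)|$ is bounded below by a power of $|k|$, and the approximation saturates. Thus finite order, which is a hypothesis in \cite{DR}, is forced by the conclusion obtained there once $s$ is large, and no single function is universal. The obstruction is as small as it could be: by Theorem \ref{slow}, one function attains all the rates up to any prescribed factor that tends to infinity.

Theorem \ref{lower} shows that no finite family does better than $N^{-s/d}$, with no restriction on the coefficients or the centers. The problem of the best possible $\phi$ was studied by Maiorov \cite{Ma} and later in \cite{DM,DMH}. The lower bounds in these papers rest on counting sign patterns of polynomials, and they lose a power of $\log N$.

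We fix notation and define our kernels in \S\ref{setting}. In \S\ref{block} we approximate a single building block, and in \S\ref{direct} we prove the direct theorems. The negative results, in \S\ref{sat} and \S\ref{low}, can be read independently of those two sections.

\section{The setting}\label{setting}

Throughout, $\Omega$ is either $\R^d$ or $\T^d=\R^d/\Z^d$, and $\wh f(\omega)=\int_\Omega f(x)e^{-2\pi i\omega\cdot x}dx$, with $\omega\in\Z^d$ in the periodic case. The distance from $x\in\Omega$ to the origin is $|x|$, and $\|\mu\|$ is the total variation of a measure. On $\R^d$, approximands are always supported in the ball $|x|\le d$, while the error is measured on all of $\R^d$. We write $A\ls B$ for $A\le CB$, where $C$ depends only on the fixed parameters and kernels.

For a finite family $\Phi\subset L_1(\Omega)$, let $\Sigma_N(\Phi)$ be the set of all sums of at most $N$ terms $a\,\phi(\cdot-\xi)$ with $a\in\mathbb C$, $\phi\in\Phi$, $\xi\in\Omega$. Put
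$$\sigma_N(f,\Phi)_p:=\inf_{S\in\Sigma_N(\Phi)}\|f-S\|_p .$$

Fix a radial $v\in C^\infty(\R^d)$ with $0\le v\le1$, equal to $1$ for $|\omega|\le1$ and to $0$ for $|\omega|\ge2$. We take it in a Gevrey class of index less than $2$, so that its inverse Fourier transform is $O(\exp(-|x|^{1/2}))$. Let $K_R$ be the function on $\Omega$ with $\wh K_R=v(\cdot/R)$, and let $V_j:=K_{2^j}$. For $R\ge1$ we have $\|K_R\|_\tau\ls R^{d-d/\tau}$. We set
$$f_{-1}:=V_{-1}*f,\qquad f_j:=(V_j-V_{j-1})*f\quad(j\ge0),$$
$$\|f\|_{B^s_{\tau,q}}:=\big\|(2^{js}\|f_j\|_\tau)_{j\ge-1}\big\|_{\ell_q}.$$
We use the following standard facts about our approximands \cite{Tr,ST}. Decreasing $\tau$ increases the Besov norm by at most a constant factor. Under (\ref{adm}), $\sum_jf_j$ converges to $f$ in $L_p$, and $\|f\|_1\ls\|f\|_p\ls\|f\|_{B^s_{\tau,\infty}}$.

Next we describe sampling. For $j\ge0$ let $h_j:=2^{-j-4}$ and let $G_j$ be the grid $h_j\Z^d$ in $\Omega$. For a function $a$ on $G_j$ put
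$$\mu_j(a):=h_j^d\sum_{x\in G_j}a(x)\delta_x,\qquad \|a\|_{\tau,j}:=\Big(h_j^d\sum_{x\in G_j}|a(x)|^\tau\Big)^{1/\tau}.$$
If $F\in L_1$ has its spectrum in $|\omega|\le2^{j+2}$, then the Plancherel--P\'olya inequality and the Poisson summation formula give
\begin{equation}\label{samp}
\|F\|_{\tau,j}\ls\|F\|_\tau\quad(0<\tau\le\infty),\qquad \wh{\mu_j(F)}(\omega)=\wh F(\omega)\quad(|\omega|\le2^{j+3}).
\end{equation}
Errors will be measured in the translation invariant norm
$$[E]_j:=\sup_y\|E(y-\cdot)\|_{1,j}.$$
It dominates $\|E\|_1$. Interpolation between $p=1$ and $p=\infty$ therefore gives the first of the inequalities
\begin{equation}\label{syn}
\|E*\mu_j(a)\|_p\le[E]_j\|a\|_{p,j},\qquad [E*\mu]_j\le[E]_j\|\mu\|,
\end{equation}
and the second is immediate. The decay of $V_l$ gives $[V_l]_j\ls2^{(l-j)d}$ for $l\ge j$. By (\ref{samp}), $[E]_j\ls\|E\|_1$ when the spectrum of $E$ lies in $|\omega|\le2^{j+2}$.

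Our kernels are built from a sequence $(H_l)_{l\ge1}$, on which we make two assumptions.

\medskip
{\bf A1:} {\it $1\le H_l\le3l+2$ for all $l$.}

\smallskip
{\bf A2:} {\it For every $M$ there is a $C_M$ such that $H_{j+1}+\dots+H_l\ge M(l-j)-C_M$ whenever $0\le j\le l$.}

\medskip\noindent
Given such a sequence, we define
\begin{equation}\label{phi}
\phi:=\sum_{l\ge0}c_lV_l,\qquad c_0:=1,\quad c_l:=2^{-(H_1+\dots+H_l)}.
\end{equation}
By {\bf A2}, for every $M$,
\begin{equation}\label{fwd}
c_l\ls2^{-M(l-j)}c_j,\qquad l\ge j\ge0 .
\end{equation}
Hence $\phi\in C^\infty$, and on $\R^d$ it is a radial Schwartz function. Its Fourier transform $\wh\phi=\sum c_lv(2^{-l}\cdot)$ is positive, and it drops by a factor of about $2^{H_l}$ near $|\omega|=2^l$. We let $T$ be the operator with multiplier $1/\wh\phi$, so that $F=\phi*TF$ for band-limited $F$.

\medskip\noindent
{\bf Example 1: The universal pair.} For $i=1,2$, let $\phi_i$ be the function (\ref{phi}) built from
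$$H^{(i)}_l:=\frac{2^\nu}{\nu+1},\qquad\text{where $2^\nu$ is the largest power of $2$ dividing $3l+i$.}$$
Assumption {\bf A1} is clear. A given value of $\nu$ occurs on one residue class of $l$ modulo $2^{\nu+1}$. So, for any $\nu_0$, a sum of $n$ consecutive terms is at least $\frac n2\sum_{\nu\le\nu_0}(\nu+1)^{-1}-C(\nu_0)$. This gives {\bf A2}.

The pair has one further property:
\begin{equation}\label{ruler}
\begin{minipage}{0.8\textwidth}\it on any $n$ consecutive indices, one of the two sequences is bounded by $3n/\log_2(3n)$.\end{minipage}
\end{equation}
Indeed, suppose that a power of $2$ larger than $3n$ divides both $3l+1$ and $3l'+2$, with $|l-l'|<n$. Then it divides the nonzero integer $3(l'-l)+1$, whose modulus is less than $3n$. This is impossible. So one of the sequences has $2^\nu\le3n$ throughout, and (\ref{ruler}) follows because $2^\nu/(\nu+1)$ is nondecreasing. This is the ``one-third trick'' of dyadic harmonic analysis (see \cite{Mei}), applied to the set of scales.

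\medskip\noindent
{\bf Example 2: Slowly growing order.} Let $w\ge2$ be nondecreasing with $w(N)\to\infty$. Define $\phi_w$ by (\ref{phi}) with
$$H_l:=\min\{l,\ \log_2w(2^{\lfloor\sqrt l\rfloor})\}^{1/2}.$$
This sequence is nondecreasing and unbounded, and it satisfies {\bf A1-2}.

\section{Approximation of a single building block}\label{block}

In this section $\phi$ is given by (\ref{phi}) and {\bf A1-2} hold. Our first lemma says that an error at low frequencies, however large, can be removed by centers on a coarse grid.

\begin{lemma}\label{coarse}
Let $I\ge0$, let $\rho$ be a finite measure on $\Omega$, and put $t:=V_I*\rho$. Then
$$\|\phi*(\rho-\mu_I(t))\|_p\ls\sum_{l\ge I}c_l\|V_l*\rho\|_p .$$
\end{lemma}

\begin{Proof}
For $l<I$, (\ref{samp}) gives $V_l*\mu_I(t)=V_l*t=V_l*\rho$, so these terms of (\ref{phi}) contribute nothing. For $l\ge I$, (\ref{samp}) and (\ref{syn}) give $\|V_l*\mu_I(t)\|_p\ls2^{(l-I)d}\|t\|_p$. By (\ref{fwd}), $\sum_{l\ge I}c_l2^{(l-I)d}\ls c_I$. Since $c_I\|t\|_p$ is the first term of the sum in the statement, the lemma follows.
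\end{Proof}

The building block at level $j\ge0$ is $\Psi_j:=V_{j+1}-V_{j-2}$. Its spectrum lies in $2^{j-2}\le|\omega|\le2^{j+2}$, and $\wh\Psi_j=1$ on the spectrum of $f_j$. Hence
\begin{equation}\label{rep}
f_j=\Psi_j*\mu_j(f_j),\qquad [\Psi_j]_j\ls1 .
\end{equation}
We approximate $\Psi_j=\phi*T\Psi_j$ by sampling and truncation, as is done for the Gaussian in \cite{HR}. The new point is that the estimate involves only the drops $H_l$ in a window of scales.

\begin{lemma}\label{atom}
Let $j\ge0$ and $0\le I\le\max(j-3,0)$, and suppose that $H_l\le H$ for $I<l\le j+2$. For every integer $\lambda\ge0$ there is a measure $\mu$ with at most $C2^{\lambda d}(2^\lambda+H)^d$ atoms, supported in $|x|\le C2^{-j}(2^\lambda+H)$, such that $\|\mu\|\le2^{CH}/c_j$ and, for every $M\ge1$,
\begin{equation}\label{atomest}
\sum_{l\ge I}c_l\,[V_l*(T\Psi_j-\mu)]_j\le2^{C_MH-M\lambda}.
\end{equation}
The constants do not depend on $j,I,H,\lambda$.
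\end{lemma}

\begin{Proof}
Periodization does not increase $[\cdot]_j$, the total variation, or the number of atoms. So we may take $\Omega=\R^d$. Since $H\ge1$, constants can be absorbed in the factor $2^{C_MH}$.

Let $\Delta$ be the second difference operator
$$\Delta u:=\sum_{\nu=1}^d\big(2u-u(\cdot+h_je_\nu)-u(\cdot-h_je_\nu)\big),$$
and let $m:=\lceil H\rceil$. In the variable $\eta=2^{-j}\omega$, the multiplier of $\Delta$ is $4\sum_\nu\sin^2(\pi\eta_\nu/16)$. It is bounded away from zero on the annulus $1/4\le|\eta|\le4$. We can therefore write $T\Psi_j=\Delta^mF$, where $\wh F$ is supported in this annulus.

On the annulus, only the terms with $l\ge j':=\max(j-2,0)$ contribute to $\wh\phi(2^j\eta)$. So this function is at least $c_{j+2}$, and each of its $\eta$-derivatives is $O(c_{j'})$. Also $c_{j'}\le2^{4H}c_{j+2}$. It follows that each $\eta$-derivative of $\wh F(2^j\eta)$ is at most $2^{CH}/c_j$, with $C$ depending on the order of the derivative. Thus
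$$|F(x)|\le A\,2^{jd}(1+2^j|x|)^{-M-d-1},\qquad A:=2^{C_MH}/c_j .$$

Put $L:=j+\lambda$, let $\mu'$ be the restriction of $\mu_L(F)$ to $|x|\le2^{\lambda-j}$, and set $\mu:=\Delta^m\mu'$. Since $G_j\subset G_L$, the measure $\mu$ lives on $G_L$, and the claims about its support and its atoms hold. We have
\begin{equation}\label{tv}
\|F\|_1+\|\mu_L(F)\|\ls A,\qquad\|\mu_L(F)-\mu'\|\ls A2^{-M\lambda}.
\end{equation}
In particular, taking $M=1$, we get $\|\mu\|\le(4d)^m\|\mu'\|\le2^{CH}/c_j$.

For $l\ge j$ we have $[\Delta^mV_l]_j\ls(4d)^m2^{(l-j)d}$. For $I\le l\le j$, Bernstein's inequality gives
$$[\Delta^mV_l]_j\ls\|\Delta^mV_l\|_1\ls(C4^{l-j})^m,$$
while $c_l\le2^{H(j-l)}c_j$. Together with (\ref{fwd}), these bounds yield
\begin{equation}\label{dv}
c_l[\Delta^mV_l]_j\le2^{C_MH}c_j\cdot\begin{cases}2^{-(j-l)},&I\le l\le j,\\ 2^{-M(l-j)},&l\ge j.\end{cases}
\end{equation}
Finally,
$$V_l*(T\Psi_j-\mu)=\Delta^mV_l*(F-\mu_L(F))+\Delta^mV_l*(\mu_L(F)-\mu').$$
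By (\ref{samp}), the first term vanishes for $l\le L$. Summing over $l\ge I$ and using (\ref{syn}), (\ref{tv}) and (\ref{dv}), we obtain (\ref{atomest}).
\end{Proof}

\section{Nonlinear approximation without saturation}\label{direct}

The following is our main direct result.

\begin{theorem}\label{two}
Let $\Omega$ be $\R^d$ or $\T^d$, and let $\phi_1,\phi_2$ be the functions of Example 1. For all $s,\tau,p$ satisfying {\rm(\ref{adm})},
$$\sigma_N(f,\{\phi_1,\phi_2\})_p\le CN^{-s/d}\|f\|_{B^s_{\tau,\infty}},\qquad N\ge1,$$
with $C$ independent of $f$ and $N$.
\end{theorem}

Since $B^s_{\tau,q}$ and $F^s_{\tau,q}$ embed in $B^s_{\tau,\infty}$, the theorem covers those spaces as well. As in \cite{DR}, the proof distributes a budget of centers over the terms of a multiscale expansion. In addition, it chooses a kernel for each group of terms, and it corrects all low-frequency errors on shared grids.

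\begin{Proof}
Normalize $\|f\|_{B^s_{\tau,\infty}}=1$. After decreasing $\tau$ we may assume that $\beta:=1/\tau-1/p$ lies in $(0,s/d)$. Choose $0<\e\le1/2$ with $(d+\e)\beta<s$, and put $\eta:=\e/(4d)$. It suffices to find, for each large integer $J$, an approximant with $O(2^{Jd})$ terms and error $O(2^{-Js})$.

We use the radii
$$r_j:=d+1+2^{J/2-j}.$$
On the torus, the spatial truncations below remove nothing. On $\R^d$, the support condition and $\|f\|_1\ls1$ give, for every $M$,
\begin{equation}\label{far}
|f_j(x)|\ls2^{jd}(2^j|x|)^{-M},\qquad|x|\ge d+1,\quad j\ge-1 .
\end{equation}

{\it Step 1: the lowest level.} Since $\wh\phi_1$ is constant on $|\omega|\le1$, we have $f_{-1}=\phi_1*F$ with $F:=f_{-1}/\wh\phi_1(0)$. Let $I:=\lfloor J/2\rfloor$. By Lemma \ref{coarse} and (\ref{fwd}), $\phi_1*\mu_I(F)$ approximates $f_{-1}$ with error $O(c_I)=O(2^{-Js})$. By (\ref{far}), the atoms with $|x|>d+2^{J/2}$ have total mass $O(2^{-Js})$. We delete them, and $O(2^{Jd})$ atoms remain.

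\smallskip
{\it Step 2: selecting and grouping the terms.} For $j\ge0$ we use (\ref{rep}). First discard the points $x\in G_j$ with $|x|>r_j$. By (\ref{syn}) and (\ref{far}), with $M$ large, the total error is at most
$$C\sum_{j\ge0}2^{jd}(2^j+2^{J/2})^{d-M}\ls2^{-Js}.$$
List the remaining points of $G_j$ as $x_1,x_2,\dots$, so that $|f_j(x_n)|$ is nonincreasing. By (\ref{samp}), $|f_j(x_n)|\ls2^{-js}(2^{jd}/n)^{1/\tau}$. Hence, for any real $n_0>0$, the restriction $a$ of $f_j$ to any subset of $\{x_n:n>n_0\}$ satisfies
\begin{equation}\label{tail}
\|a\|_{p,j}\ls2^{-js}(2^{jd}/n_0)^\beta .
\end{equation}

Put $N_j:=C_12^{Jd-\e|j-J|}$. For $j\le J$ the list has $O(2^{jd}+2^{Jd/2})$ points, which is at most $N_j$ if $C_1$ is large. For $j>J$ we discard the points with $n>N_j$. By (\ref{tail}), this costs
$$C\sum_{j>J}2^{-js}2^{(d+\e)\beta(j-J)}\ls2^{-Js}.$$
We split what is left into the groups
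$$X_{j,b}:=\{x_n:\ 2^{-b-1}N_j<n\le2^{-b}N_j\},\qquad b=0,1,\dots .$$
Fix a nonempty group, let $a$ be the restriction of $f_j$ to it, and put $\ell:=|j-J|+b$. The definition and (\ref{tail}) give
\begin{equation}\label{group}
\#X_{j,b}\le C_12^{Jd-\e\ell},\qquad\|a\|_{p,j}\ls2^{-Js+(s+\beta)\ell}.
\end{equation}
In particular $\e\ell\le Jd+O(1)$. Each value of $\ell$ belongs to at most $2\ell+1$ groups.

\smallskip
{\it Step 3: approximating one group.} Let $I:=\max(\min(j,J)-3,0)$. The range $I<l\le j+2$ contains at most $\ell+5$ indices. By (\ref{ruler}), one of the two kernels, which we now call $\phi$, satisfies the hypothesis of Lemma \ref{atom} with
\begin{equation}\label{H}
H:=\frac{3(\ell+5)}{\log_2(3(\ell+5))}.
\end{equation}
Let $\mu$ be the measure given by that lemma for $\lambda:=\lceil\eta\ell\rceil$, and put $\rho:=\mu_j(a)*(T\Psi_j-\mu)$. The contribution of the group to $f$ is
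$$\Psi_j*\mu_j(a)=\phi*(\mu_j(a)*\mu)+\phi*\rho .$$
We put the first term into the approximant. By (\ref{group}), the number of its centers is at most
\begin{equation}\label{count}
CH^d\,2^{Jd-\e\ell+2d\eta\ell}=CH^d\,2^{Jd-\e\ell/2}.
\end{equation}
Fix $M$ with $M\eta\ge s+\beta+2$. Then (\ref{syn}), (\ref{atomest}) and (\ref{group}) give
\begin{equation}\label{err}
\sum_{l\ge I}c_l\|V_l*\rho\|_p\ls2^{CH}\,2^{-Js-2\ell}.
\end{equation}

\smallskip
{\it Step 4: correcting the low frequencies.} If $I=0$, then (\ref{err}) already bounds $\|\phi*\rho\|_p$. If $I\ge1$, put $t:=V_I*\rho$. By Lemma \ref{coarse}, $\phi*\mu_I(t)$ approximates $\phi*\rho$ with an error bounded as in (\ref{err}). We keep only the atoms of $\mu_I(t)$ with $|x|\le3r_I$, and add the corresponding shifts of $\phi$ to the approximant. These centers lie in a set that depends only on $I$. So all the groups together require at most
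$$C\sum_{I\le J}(2^{Id}+2^{Jd/2})\ls2^{Jd}$$
such shifts.

We must check, on $\R^d$, that the deleted atoms are negligible. Since $I\le j-3$, the spectra of $V_I$ and $T\Psi_j$ do not overlap, so $t=-V_I*\mu_j(a)*\mu$. We have $\lambda\le J/4+O(1)$, $H\ls J$ and $j\ls J$. Hence, for large $J$, the measure $\mu_j(a)*\mu$ is supported in $|x|\le2r_j\le2r_I$. Its total variation is at most $2^{CJ^2}$, by {\bf A1}, Lemma \ref{atom}, and $\|a\|_{1,j}\ls\|f\|_1$. As $2^Ir_I\ge2^{J/2}$, the decay of $V_I$ shows that the deleted atoms have mass at most
$$C2^{CJ^2}\exp(-2^{J/4-1}).$$
There are $O(J^2)$ groups, so the total error from this source is $O(2^{-Js})$.

\smallskip
It remains to sum (\ref{count}) and (\ref{err}) over the groups. By (\ref{H}), $H=o(\ell)$ as $\ell\to\infty$, so $2^{CH}\ls2^\ell$. The total number of shifts is thus $O(2^{Jd})$, and the total error is $O(2^{-Js})$.
\end{Proof}

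With one kernel, the same construction loses only a little.

\begin{theorem}\label{slow}
Let $w\ge2$ be any nondecreasing function with $w(N)\to\infty$, and let $\phi_w$ be the function of Example 2. For all $s,\tau,p$ satisfying {\rm(\ref{adm})},
$$\sigma_N(f,\phi_w)_p\le Cw(N)N^{-s/d}\|f\|_{B^s_{\tau,\infty}},\qquad N\ge1 .$$
\end{theorem}

\begin{Proof}
Repeat the preceding proof with $\phi_w$ in place of both kernels. For large $J$, every nonempty group has $j+2\le J^2$. So (\ref{H}) can be replaced by $H:=H_{J^2}$, which is at most $J$. We obtain an approximant with at most $CH_{J^2}^d2^{Jd}$ terms, where $C\ge2$, and with error $O(2^{CH_{J^2}}2^{-Js})$.

Given a large $N$, take the largest $J$ for which this bound on the number of terms is at most $N$. Then $2^{J+1}\le N$, and so $H_{(J+1)^2}\le\bar H:=(\log_2w(N))^{1/2}$. By the maximality of $J$, the error is at most
$$C2^{C\bar H}\bar H^sN^{-s/d}\ls w(N)N^{-s/d}.$$
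\end{Proof}

\section{Saturation for a single function}\label{sat}

We now drop all assumptions on the structure of $\phi$, and work on the torus.

\begin{theorem}\label{one}
Let $\phi\in L_1(\T^d)$, $1\le p\le\infty$, $0<q\le\infty$, $s>0$, and
\begin{equation}\label{range}
\frac32+\frac{(d-1)s}{d^2}<\frac1\tau\le\frac1p+\frac sd .
\end{equation}
Suppose that $\sigma_N(f,\phi)_p\le CN^{-s/d}\|f\|_{B^s_{\tau,q}}$ for all $N\ge1$ and all trigonometric polynomials $f$. Then there are $c,\kappa>0$ such that
\begin{equation}\label{order}
|\wh\phi(k)|\ge c(1+|k|)^{-\kappa},\qquad k\in\Z^d .
\end{equation}
Moreover, every nonzero $f\in C^\infty(\T^d)$ satisfies
\begin{equation}\label{satur}
\liminf_{N\to\infty}N^{1/2+\kappa/d}\,\sigma_N(f,\phi)_1>0 .
\end{equation}
\end{theorem}

On the line $1/\tau=1/p+s/d$ considered in \cite{DR}, condition (\ref{range}) reads $s>d^2(3/2-1/p)$. The theorem applies equally to estimates in $F^s_{\tau,q}$, which contains $B^s_{\tau,\min(\tau,q)}$.

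We begin with a reduction. Increasing $\tau$ slightly, we may assume that $1/\tau<1+s/d$. Put
$$\theta:=\frac1\tau-1,\qquad\beta:=\frac{d\theta}s\in(0,1),\qquad\gamma:=d(1-\beta).$$
The left inequality in (\ref{range}) says that $A:=(d-1)\theta/(d\beta)$ is less than $\theta-1/2$. Hence $A<\theta$ and $(\theta+1/2)A<\theta^2$, that is,
\begin{equation}\label{exps}
0<\gamma<1,\qquad(\theta+1/2)\frac{d-1}\beta<d\theta .
\end{equation}
Let $f$ have its spectrum in $|k|\le R$, with $R\ge1$. The convolution inequality for trigonometric polynomials \cite{ST} gives $\|f_j\|_\tau\ls(R2^{-j})^{d\theta}\|f\|_\tau$ for $2^j\le2R$, and the other $f_j$ vanish. Since $s>d\theta$, we get $\|f\|_{B^s_{\tau,q}}\ls R^s\|f\|_\tau$. So, for all such $f$, the hypothesis implies
\begin{equation}\label{J}
\sigma_N(f,\phi)_1\ls N^{-s/d}R^s\|f\|_\tau .
\end{equation}
Taking $f=e^{2\pi ik\cdot x}$ shows that $\wh\phi(k)\ne0$. We write $D:=1/\wh\phi$. For every $S\in\Sigma_N(\phi)$, the product $P:=D\wh S$ is an exponential sum
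\begin{equation}\label{P}
P(k)=\sum_{n=1}^Na_ne^{-2\pi ik\cdot\xi_n}.
\end{equation}

We need two inequalities for such sums. The first is a form of Tur\'an's first main theorem \cite{Tu}. The second is a weighted Nikolskii-type inequality; compare \cite{BE}.

\begin{lemma}\label{expsum}
Let $P$ be as in {\rm(\ref{P})} and let $k\in\Z^d$.

{\rm(i)} For every $h\in\Z^d$, $\ |P(k)|\le16^N\max_{2N\le n<3N}|P(k-nh)|$.

{\rm(ii)} For every finite $W\subset\Z^d$ and every real linear functional $\lambda$,
$$\#W\,|P(k)|^2\le N\sum_{h\in W-W}|P(k+h)|^2e^{-2\lambda(h)} .$$
\end{lemma}

\begin{Proof}
(i) We have $P(k-nh)=\sum_{\nu\le N}b_\nu z_\nu^n$ with $|z_\nu|=1$. Let $Q(z):=\prod_\nu(1-z/z_\nu)$, and let $U$ be the Taylor polynomial of $1/Q$ of degree $2N-1$. Then $QU=1-\sum_{n=2N}^{3N-1}q_nz^n$ vanishes at each $z_\nu$, so $P(k)=\sum q_nP(k-nh)$. The coefficients of $Q$ and $1/Q$ are majorized by those of $(1+z)^N$ and $(1-z)^{-N}$. Hence $\sum|q_n|\le2^N\binom{3N-1}N\le16^N$.

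(ii) The matrix with entries $P(k+h-h')e^{-\lambda(h-h')}$, $h,h'\in W$, has rank at most $N$ and trace $\#W\,P(k)$. Its squared Frobenius norm is at most $\#W$ times the sum in (ii). The squared modulus of the trace is at most the rank times the squared Frobenius norm.
\end{Proof}

The next lemma converts an error in $L_1$ into a mean square error on a range of frequencies.

\begin{lemma}\label{upgrade}
Assume {\rm(\ref{J})}. For $j\ge0$, $0<\delta\le1$ and $u\in L_1(\T^d)$, there is a linear combination $S$ of at most $C\delta^\beta2^{jd}$ shifts of $\phi$ with
$$\Big(\sum_{|k|\le2^j}|\wh u(k)-\wh S(k)|^2\Big)^{1/2}\ls\delta^{-1/2}\|u\|_1 .$$
\end{lemma}

\begin{Proof}
Let $a$ be the restriction of $V_j*u$ to $G_j$. By (\ref{samp}), $\|a\|_{1,j}\le C_1\|u\|_1$, and $\mu_j(a)$ has the same Fourier coefficients as $u$ for $|k|\le2^j$. Write $a=a'+a''$, where $a''$ collects the values of modulus greater than $C_1\|u\|_1/\delta$. The discrete Parseval identity gives
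\begin{equation}\label{small}
\sum_{|k|\le2^j}|\wh{\mu_j(a')}(k)|^2\le\|a'\|_{2,j}^2\le C_1^2\|u\|_1^2/\delta .
\end{equation}
The support of $a''$ has at most $\delta\,\#G_j$ points. If $\delta\,\#G_j<1$, then $a''=0$ and we take $S=0$.

Otherwise put $t:=V_j*\mu_j(a'')$. Since $\tau<1$, the $\tau$-triangle inequality and H\"older's inequality give
$$\|t\|_\tau\ls\|a''\|_{\tau,j}\ls\delta^\theta\|u\|_1 .$$
Because $\beta s/d=\theta$, (\ref{J}) provides a combination $S_1$ of $O(\delta^\beta2^{jd})$ shifts such that $u_1:=t-S_1$ has $\|u_1\|_1\le\|u\|_1/4$. For $|k|\le2^j$ we have $\wh u-\wh S_1=\wh{\mu_j(a')}+\wh u_1$.

Repeat the argument with $u_1$ and $\delta/2$ in place of $u$ and $\delta$, and so on. The process stops after finitely many steps. The numbers of shifts and the bounds in (\ref{small}) both decrease geometrically, and $S:=S_1+S_2+\cdots$ has the required properties.
\end{Proof}

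\begin{Proof}[Proof of Theorem \ref{one}]
We show first that $D$ grows subexponentially, and then that it grows at most polynomially.

\smallskip
{\it Step 1: a first bound.} Let $M(R):=\max_{|k|\le R}|D(k)|$. Since $\|K_R\|_\tau\ls R^{-d\theta}$, (\ref{J}) gives an $S\in\Sigma_N(\phi)$ with $N\ls R^\gamma$ and $\|K_R-S\|_1\le1/2$. Then $P=D\wh S$ satisfies
$$|D|/2\le|P|\le3|D|/2\qquad\text{on } |k|\le R .$$
Given $|k|\le R$, let $h$ be a lattice point nearest to $k/(4N)$. For $2N\le n<3N$ and large $R$, we have $|k-nh|\le R/2+2N\sqrt d\le3R/4$, because $\gamma<1$. Lemma \ref{expsum}(i) gives $M(R)\le3\cdot16^NM(3R/4)$. Iterating,
\begin{equation}\label{subexp}
\log M(R)\le CR^\gamma,\qquad R\ge1 .
\end{equation}

{\it Step 2: an extremal frequency.} Suppose that (\ref{order}) fails for every $\kappa$. Fix $\alpha\in(\gamma,1)$. For $\e>0$ let
$$m(\e):=\max_k|D(k)|\exp(-\e|k|^\alpha).$$
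By (\ref{subexp}) the maximum is attained, say at $k_*$. Put $R:=|k_*|$ and $\Lambda:=\e R^\alpha$. Evaluating at $k_*$ shows that $m(\e)\le e^\Lambda m(2\e)$. If $\Lambda$ were bounded for $0<\e\le1$, then $m(\e)$ would be bounded by a power of $1/\e$. The inequality $|D(k)|\le e\,m(|k|^{-\alpha})$, $k\neq0$, would then give (\ref{order}). So we can choose $\e\le1$ with $\Lambda$ as large as we please. Note that $R\ge\Lambda$.

Write each $h\in\Z^d$ as $h=t\,k_*+Ry$ with $y\perp k_*$. Thus $t=t(h)$ is linear in $h$. Let
$$W:=\{h\in\Z^d:\ |t|\le1/4,\ |y|\le\Lambda^{-1/2}/2\}.$$
Since $R\Lambda^{-1/2}$ is large, $\#W\ge cR^d\Lambda^{-(d-1)/2}$. For $h\in W-W$, the strict concavity of $(1+t)^\alpha$ gives
$$\Big|\frac{k_*+h}R\Big|^\alpha=((1+t)^2+|y|^2)^{\alpha/2}\le1+\alpha t-c_0t^2+C/\Lambda,$$
with $c_0>0$ depending only on $\alpha$. By the choice of $k_*$, it follows that
$$|D(k_*+h)|\,e^{-\alpha\Lambda t}\ls|D(k_*)|\,e^{-c_0\Lambda t^2}.$$
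Apply Lemma \ref{expsum}(ii) with $\lambda=\alpha\Lambda t$ and divide by $|D(k_*)|^2$. We find that every $S\in\Sigma_N(\phi)$ satisfies
\begin{equation}\label{key}
\#W\,|\wh S(k_*)|^2\ls N\sum_{h\in W-W}|\wh S(k_*+h)|^2e^{-2c_0\Lambda t(h)^2}.
\end{equation}

{\it Step 3: a sparse function that violates {\rm(\ref{key})}.} By (\ref{exps}) we can fix $\zeta\in(0,1/2)$ with
\begin{equation}\label{zeta}
(\theta+1/2)\frac{d-1}{2\beta}<(1/2-\zeta)d\theta .
\end{equation}
Let $L:=\lceil R\Lambda^{\zeta-1/2}\rceil$ and
$$f(x):=e^{2\pi ik_*\cdot x}L^{-d}\sum_{z\in L^{-1}\Z^d/\Z^d}K_R(x-z).$$
Then $\wh f(k_*+h)$ equals $v(h/R)$ for $h\in L\Z^d$, and is zero otherwise. The spectrum of $f$ lies in $|k|\le3R$, and the $\tau$-triangle inequality gives
$$\|f\|_\tau\ls(L/R)^{d\theta}\ls\Lambda^{(\zeta-1/2)d\theta}.$$
The set $W-W$ contains $O(\Lambda^{d/2})$ points of $L\Z^d$, and each nonzero one has $\Lambda t^2\ge\Lambda^{2\zeta}-1$. Hence, for large $\Lambda$,
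\begin{equation}\label{comb}
\wh f(k_*)=1,\qquad\sum_{h\in W-W}|\wh f(k_*+h)|^2e^{-2c_0\Lambda t(h)^2}\le2 .
\end{equation}

Define $\delta$ by $\delta^\beta=c_1\Lambda^{-(d-1)/2}$, where the small constant $c_1$ is still to be chosen. For large $\Lambda$ we have $\delta^\beta R^d\ge1$. By (\ref{J}), there is a combination $S_0$ of $\lceil\delta^\beta R^d\rceil$ shifts with
$$\|f-S_0\|_1\ls\delta^{-\theta}\Lambda^{(\zeta-1/2)d\theta}.$$
Apply Lemma \ref{upgrade} to $u=f-S_0$, with $2R\le2^j<4R$, and add the resulting combination to $S_0$. We obtain an $S\in\Sigma_N(\phi)$ such that $N\le Cc_1\#W$, with $C$ independent of $c_1$, and
$$\Big(\sum_{|k|\le2R}|\wh f(k)-\wh S(k)|^2\Big)^{1/2}\ls\delta^{-\theta-1/2}\Lambda^{(\zeta-1/2)d\theta}.$$
For fixed $c_1$, (\ref{zeta}) shows that the right side tends to zero as $\Lambda\to\infty$. Once it is below $1/2$, (\ref{comb}) shows that $|\wh S(k_*)|\ge1/2$ and that the sum in (\ref{key}) is at most $5$. Then (\ref{key}) gives $\#W\le Cc_1\#W$, which is false if $c_1$ was chosen small enough. This proves (\ref{order}).

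\smallskip
{\it Step 4: saturation.} Let $f\in C^\infty$ have $\wh f(k_0)\ne0$. Suppose that $S\in\Sigma_N(\phi)$ has error $E:=\|f-S\|_1\le|\wh f(k_0)|/2$. Apply Lemma \ref{expsum}(ii) with $\lambda=0$ and $W=\{1,\dots,n\}^d$, where $n=\lceil(BN)^{1/d}\rceil$ and $B\geq1$. Using $|\wh S-\wh f|\le E$ and (\ref{order}), we get
$$\frac B4|D(k_0)\wh f(k_0)|^2\le2\sum_k|D(k)\wh f(k)|^2+Cn^{d+2\kappa}E^2 .$$
The series converges because $f$ is smooth. Choosing $B$ large, depending on $f$ but not on $N$, gives (\ref{satur}).
\end{Proof}

To pass to $\R^d$, fix a smooth $\chi$, supported in $|x|\le d$, whose integer shifts sum to $1$. A periodic $f$ is the periodization of $\chi f$, and $\|\chi f\|_{B^s_{\tau,q}(\R^d)}\ls\|f\|_{B^s_{\tau,q}(\T^d)}$; see \cite{ST}. Periodization commutes with shifts and does not increase the $L_1$-norm. So if $\Phi^\circ$ is the periodization of $\Phi\subset L_1(\R^d)$, then
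\begin{equation}\label{per}
\sigma_N(f,\Phi^\circ)_1\le\sigma_N(\chi f,\Phi)_1 .
\end{equation}

\begin{cor}
On $\T^d$ and on $\R^d$, the least number of integrable functions in a universal family is two. A single function fails on $\T^d$ for each fixed $p$, and on $\R^d$ for $p=1$.
\end{cor}

\begin{Proof}
Two functions suffice by Theorem \ref{two}. Suppose that one periodic function attains all the rates for some $p$. For $s>3d^2/2$ there is a $\tau$ satisfying both (\ref{adm}) and (\ref{range}), so (\ref{satur}) holds. But the assumed rates, for large $s$, say that $\sigma_N(f,\phi)_p$ decays faster than any power of $N$ when $f\in C^\infty$. This is a contradiction. The case of $\R^d$ follows from (\ref{per}).
\end{Proof}

\section{A lower bound for every finite family}\label{low}

We close by showing that the order $N^{-s/d}$ cannot be improved, even on the smallest Besov classes and in the weakest of our norms.

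\begin{theorem}\label{lower}
Let $s>0$, $0<q\le\infty$ and $r\ge1$. There is a constant $c=c(d,s,q,r)>0$ such that, for every family $\Phi\subset L_1(\Omega)$ of $r$ functions and every $N\ge1$,
$$\sup\{\sigma_N(f,\Phi)_1:\ \|f\|_{B^s_{\infty,q}}\le1\}\ge cN^{-s/d}.$$
\end{theorem}

We replace the sign pattern count of \cite{Ma} by a dimension count, in the spirit of \cite{RBG}. The logarithm disappears because the count uses the fact that the $N$ terms can be permuted. The linear algebra is contained in the following lemma.

\begin{lemma}\label{dim}
Let $\Gamma$ be a set with $m$ elements. Suppose that for each $\epsilon\in\{-1,1\}^\Gamma$ we are given $y^\epsilon\in\R^\Gamma$ with $\sum_x|y^\epsilon_x-\epsilon_x|\le m/20$. Then the matrix
$$\Big(\prod_{x\in X}y^\epsilon_x\Big)_{\epsilon\in\{-1,1\}^\Gamma,\ X\subset\Gamma}$$
has rank at least $2^{m/2}$.
\end{lemma}

\begin{Proof}
Let $w_\epsilon$ be the rows of the matrix, and let $\Pi$ be the orthogonal projector onto their span. The vectors $u_\epsilon:=2^{-m/2}(\prod_{x\in X}\epsilon_x)_{X\subset\Gamma}$ form an orthonormal basis. Let $\epsilon'$ be the sign vector of $y^\epsilon$, with zeros counted as positive. Then
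$$\|\Pi u_{\epsilon'}\|^2\ge\frac{\langle w_\epsilon,u_{\epsilon'}\rangle^2}{\|w_\epsilon\|^2}=\prod_x(1-b_x),\qquad b_x:=\frac{(1-|y^\epsilon_x|)^2}{2(1+|y^\epsilon_x|^2)} .$$
Here $b_x\le\frac12\min(1,|y^\epsilon_x-\epsilon_x|)$. Since $1-b\ge4^{-b}$ on $[0,1/2]$, the product is at least $2^{-m/20}$.

The vectors $\epsilon$ and $\epsilon'$ differ in at most $m/20$ places, and a Hamming ball of that radius has at most $2^{0.3m}$ points. So at least $2^{0.7m}$ distinct vectors $\epsilon'$ occur. The rank equals $\sum_\epsilon\|\Pi u_\epsilon\|^2$, which is therefore at least $2^{0.65m}$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{lower}]
By (\ref{per}) we may take $\Omega=\T^d$. Let $B\ge2$ be a constant to be chosen, and put
$$n:=\lceil(BN)^{1/d}\rceil,\qquad m:=n^d,\qquad R:=n\sqrt d,\qquad\Gamma:=n^{-1}\Z^d/\Z^d .$$
The normalized Fej\'er kernel
$$F(x):=\prod_{\nu=1}^d\Big(\frac{\sin\pi nx_\nu}{n\sin\pi x_\nu}\Big)^2$$
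equals $1$ at the origin and vanishes on the rest of $\Gamma$, and its $\Gamma$-shifts sum to $1$. For $\epsilon\in\{-1,1\}^\Gamma$ let $f_\epsilon:=\sum_{x\in\Gamma}\epsilon_xF(\cdot-x)$. This function has its spectrum in $|k|\le R$, takes the values $\epsilon_x$ on $\Gamma$, and satisfies $\|f_\epsilon\|_\infty\le1$. Hence $\|f_\epsilon\|_{B^s_{\infty,q}}\ls n^s$. It suffices to show that $\sigma_N(f_\epsilon,\Phi)_1\ge c_0$ for some $\epsilon$, with $c_0>0$ depending only on $d$.

Put $y_x(u):={\rm Re}\,(K_R*u)(x)$ for $x\in\Gamma$. Then $y_x(f_\epsilon)=\epsilon_x$, and the decay of $K_R$ gives $\sum_x|y_x(u)|\le Cm\|u\|_1$. Suppose that $\sigma_N(f_\epsilon,\Phi)_1<c_0:=1/(20C)$ for all $\epsilon$. By Lemma \ref{dim}, the products
$$Y_X:=\prod_{x\in X}y_x,\qquad X\subset\Gamma,$$
regarded as functions on $\Sigma_N(\Phi)$, then span a space of dimension at least $2^{m/2}$. We now bound this dimension from above.

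Let $N':=2N$. Separating real and imaginary parts, we can write, for $S\in\Sigma_N(\Phi)$,
$$y_x(S)=\sum_{\nu=1}^{N'}a_\nu\,\Theta_{x,i_\nu}(\xi_\nu),\qquad a_\nu\in\R,\quad\xi_\nu\in\T^d,\quad i_\nu\in\{1,\dots,2r\},$$
where the $\Theta_{x,i}$ are fixed real trigonometric polynomials with spectrum in $|k|\le2R$. So $Y_X$ is a symmetric function of the $N'$ triples $(i_\nu,a_\nu,\xi_\nu)$. It is also a linear combination of the monomials
$$\prod_{\nu=1}^{N'}{\bf 1}_{\{i_\nu=\iota_\nu\}}\,a_\nu^{t_\nu}\,e^{2\pi ik_\nu\cdot\xi_\nu},\qquad\sum_\nu t_\nu\le m,\quad|k_\nu|\le2Rt_\nu .$$
It therefore lies in the span of their symmetrizations. These are indexed by the multisets of $N'$ triples $(\iota,t,k)$, with $1\le\iota\le2r$, $t\ge0$ and $|k|\le2Rt$, whose entries $t$ have sum at most $m$.

For any $0<z,w<1$, the number $\mathcal N$ of such multisets satisfies
$$\mathcal N\le z^{-N'}w^{-m}\prod_{(\iota,t,k)}(1-zw^t)^{-1}.$$
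Take $w:=e^{-N'/m}$. Since $m\ge N'$ and $R^d\ls m$,
$$\sum_{(\iota,t,k)}w^t\le2r\sum_{t\ge0}(4Rt+1)^dw^t\le Crm(m/N')^{d+1}=:Z,$$
where $C\ge1$. Take $z:=N'/(2Z)\le1/2$. The infinite product is then at most $e^{2zZ}=e^{N'}$. Since $m\le2^dBN$, we obtain
$$\mathcal N\le(2e^2Z/N')^{N'}\le(CrB^{d+2})^{2N}.$$
If $B$ is large enough in terms of $d$ and $r$, this is less than $2^{BN/2}\le2^{m/2}$, a contradiction.
\end{Proof}

Theorems \ref{two} and \ref{lower} together show that, under (\ref{adm}), the best error that any $r\ge2$ functions can give on the unit ball of $B^s_{\tau,q}$ is of exact order $N^{-s/d}$. The same pair $\phi_1,\phi_2$ attains this order in every case.

Two limitations should be noted. First, our construction uses large coefficients, and we make no claim about its numerical stability. Second, Theorem \ref{two} requires strict inequality in (\ref{adm}), whereas the estimate of \cite{DR} for $s\le\kappa$, and those of \cite{KP,HR} with dilations, reach the line $1/\tau=1/p+s/d$. By Theorem \ref{one}, a single periodic function cannot reach that line for all $s$. Whether some finite family can is left open.

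\begin{thebibliography}{99}
\bibitem{BDR} C.~de Boor, R.~DeVore and A.~Ron, {\it Approximation from shift-invariant subspaces of $L_2(\R^d)$}, Trans. Amer. Math. Soc. 341 (1994), 787--806.
\bibitem{BE} P.~Borwein and T.~Erd\'elyi, {\it Nikolskii-type inequalities for shift invariant function spaces}, Proc. Amer. Math. Soc. 134 (2006), 3243--3246.
\bibitem{BD} M.~Buhmann and F.~Dai, {\it Compression using quasi-interpolation}, arXiv:2407.05772.
\bibitem{DJP} R.~DeVore, B.~Jawerth and V.~Popov, {\it Compression of wavelet decompositions}, Amer. J. Math. 114 (1992), 737--785.
\bibitem{DR} R.~DeVore and A.~Ron, {\it Approximation using scattered shifts of a multivariate function}, Trans. Amer. Math. Soc. 362 (2010), 6205--6229; arXiv:0802.2517.
\bibitem{DM} D.~D\~ung and C.~A.~Micchelli, {\it Multivariate approximation by translates of the Korobov function on Smolyak grids}, J. Complexity 29 (2013), 424--437.
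\bibitem{DMH} D.~D\~ung, C.~A.~Micchelli and V.~N.~Huy, {\it Approximation by translates of a single function of functions in space induced by the convolution with a given function}, arXiv:1702.08603.
\bibitem{HL} K.~Hamm and J.~Ledford, {\it Regular families of kernels for nonlinear approximation}, arXiv:1606.06676.
\bibitem{HR} T.~Hangelbroek and A.~Ron, {\it Nonlinear approximation using Gaussian kernels}, J. Funct. Anal. 259 (2010), 203--219.
\bibitem{KP} G.~Kyriazis and P.~Petrushev, {\it New bases for Triebel--Lizorkin and Besov spaces}, Trans. Amer. Math. Soc. 354 (2002), 749--776.
\bibitem{Ma} V.~Maiorov, {\it Almost optimal estimates for best approximation by translates on a torus}, Constr. Approx. 21 (2005), 337--349.
\bibitem{Mei} T.~Mei, {\it BMO is the intersection of two translates of dyadic BMO}, C. R. Math. Acad. Sci. Paris 336 (2003), 1003--1006.
\bibitem{MM} H.~N.~Mhaskar and C.~A.~Micchelli, {\it Degree of approximation by neural and translation networks with a single hidden layer}, Adv. Appl. Math. 16 (1995), 151--183.
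\bibitem{Ni} M.~Nielsen, {\it Failure of isotropic Bernstein inequalities for Gaussian and rational kernels}, arXiv:2612.06542.
\bibitem{RBG} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy, {\it On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. 14 (2001), 717--735.
\bibitem{ST} H.-J.~Schmeisser and H.~Triebel, {\it Topics in Fourier Analysis and Function Spaces}, Wiley, 1987.
\bibitem{Tr} H.~Triebel, {\it Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem{Tu} P.~Tur\'an, {\it On a New Method of Analysis and Its Applications}, Wiley, 1984.
\end{thebibliography}
\end{document}
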